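\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
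\newcommand{\id}{\mathrm{id}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\mfU}{\mathfrak{U}}
\newcommand{\mfu}{\mathfrak{u}}
\newcommand{\HB}{\mathrm{HB}_2^{(2)}}

\title[Classical quotients of $\mathfrak{U}^+_A(\mathbb{F}_q)$]{Classical quotients of maximal unipotent subgroups of Kac-Moody groups, in equal and in cross characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q \geq 5$ be odd, and let $U^+$ be the maximal unipotent subgroup of the minimal Kac-Moody group of type $\mathrm{HB}_2^{(2)}$ over $\mathbb{F}_q$. We prove that every quasi-simple linear, unitary, symplectic or orthogonal group of dimension at least $20$, over any finite extension of $\mathbb{F}_q$, is a quotient of $U^+$. With a larger bound on the dimension, the same holds for every $2$-spherical Dynkin diagram in which a multiple edge lies on a cycle. We also prove that $U^+$ has finite simple quotients of Lie type and of unbounded rank in every characteristic. This answers a question of Caprace, Conder, Kaluba and Witzel for primes $p \geq 5$, and yields bounded degree high-dimensional expanders from all classical types and from all characteristics.
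\end{abstract}
\maketitle

\section{Introduction}

The subject of this article is the set of finite simple quotients of the maximal unipotent subgroup $\mfU^+_A(\F_q)$ of a minimal Kac-Moody group, where $A$ is a $2$-spherical generalised Cartan matrix (GCM). Throughout, $q \geq 5$ is a power of an odd prime $p$. The group $\mfU^+_A(\F_q)$ is a quotient of the Kac-Moody-Steinberg group (KMS-group) $\mathscr{G}_A(\F_q)$, which is the amalgam of its rank $2$ subgroups. Finite quotients of KMS-groups are a source of high-dimensional expanders, by work of Grave de Peralta and Valentiner-Branth \cite{GV} which builds on \cite{KO}.

The most studied hyperbolic example is the GCM of type $\HB$,
\[
A = \begin{pmatrix} 2 & -1 & -2 \\ -1 & 2 & -2 \\ -1 & -1 & 2 \end{pmatrix}.
\]
Caprace, Conder, Kaluba and Witzel \cite[Theorem 1.4]{CCKW}, adapting a method of Kassabov \cite{Kas}, proved that $\mathscr{G}_{\HB}(\F_p)$ has finite simple quotients of unbounded rank. In \cite[Question 1.6]{CCKW} they asked whether a hyperbolic KMS-group has infinitely many alternating quotients, and whether its Lie type quotients of large rank are restricted in type or in characteristic. The first part was answered by Caprace and Kassabov \cite{CK}. On the second part, the strongest result we know is due to Corveleyn \cite[Theorem B]{Cor}: the group $\mfU^+_{\HB}(\F_q)$ maps onto $\SL_{4k}(\F_q)$ and onto $\Sp_{4k}(\F_q)$ whenever $k \geq 5$ is a prime different from $p$.

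Our first theorem removes all arithmetic conditions on the dimension, allows any extension field, and covers all classical types. By the \emph{classical groups of dimension $n$ over $\F$} we mean
\[
\SL_n(\F), \quad \SU_n(\F), \quad \Omega_n(\F) \ (n \text{ odd}), \quad \Sp_n(\F),\ \Omega^+_n(\F),\ \Omega^-_n(\F) \ (n \text{ even}),
\]
where the matrices in $\SU_n(\F)$ have entries in the quadratic extension of $\F$.

\begin{mainthm}\label{thmA}
Let $\F$ be a finite extension of $\F_q$ and let $n \geq 20$. Then every classical group of dimension $n$ over $\F$ is a quotient of $\mfU^+_{\HB}(\F_q)$. The quotient map can be chosen to be injective on the rank $2$ subgroups.
\end{mainthm}

This list contains all the quotients found in \cite[Theorem B]{Cor}. For $q = p$ it accounts for every finite simple group of Lie type in characteristic $p$ of absolute rank at least $19$. The phenomenon is not special to the type $\HB$.

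\begin{mainthm}\label{thmB}
Let $A$ be a $2$-spherical GCM whose Dynkin diagram has a multiple edge lying on a cycle of length $m \geq 3$. Let $\F$ be a finite extension of $\F_q$ and let $n > 10m^2$. Then every classical group of dimension $n$ over $\F$ is a quotient of $\mfU^+_A(\F_q)$.
\end{mainthm}

The multiple edge cannot simply be omitted. In type $\widetilde{A}_{m-1}$ the group has finite index in $\SL_m(\F_q[t])$, and its finite simple quotients have bounded rank by the congruence subgroup property \cite{BMS}.

Although $\mfU^+_A(\F_q)$ is residually a $p$-group, its large Lie type quotients are not confined to characteristic $p$.

\begin{mainthm}\label{thmC}
Let $A$ be a $2$-spherical GCM whose Dynkin diagram has a multiple edge lying on a triangle, for instance the GCM of type $\HB$. Let $N = q^{30s}$, with $s$ a sufficiently large integer. Then there is a homomorphism from $\mfU^+_A(\F_q)$ to the compact group $\SU(N)$ with dense image. Moreover, let $\ell \neq p$ be any prime and let $o$ be its order modulo $p$. Then $\mfU^+_A(\F_q)$ maps onto
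\[
\Sigma_{N,\ell} := \begin{cases} \SL_N(\F_{\ell^o}) & \text{if $o$ is odd,} \\ \SU_N(\F_{\ell^{o/2}}) & \text{if $o$ is even.} \end{cases}
\]
\end{mainthm}

The diagram of each hyperbolic KMS-group of \cite{CCKW} is a triangle with at least one double edge, and a simple classical group contains $\Alt(d)$ once its rank is large enough. Theorems \ref{thmB} and \ref{thmC} therefore give the following negative answer to the second part of \cite[Question 1.6]{CCKW}, for $p \geq 5$.

\begin{maincor}\label{corD}
Let $p \geq 5$, let $\mathscr{G}$ be one of the hyperbolic KMS-groups over $\F_p$ of \cite{CCKW}, and let $d \geq 1$. Among the finite simple quotients of $\mathscr{G}$ of Lie type which contain $\Alt(d)$, each of the types $A$, ${}^2A$, $B$, $C$, $D$, ${}^2D$ occurs, and each characteristic occurs.
\end{maincor}

Finally, we obtain expanders. We write $U_{ij}$ for the rank $2$ subgroups of $\mfU^+_A(\F_q)$.

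\begin{maincor}\label{corE}
Let $q \geq 9$, and let the diagram of $A$ be a triangle whose edges are single or double, not all single. Let $\Phi \colon \mfU^+_A(\F_q) \to G$ be any of the finite quotients in Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}. Then the coset complex $\mathcal{CC}(G, \{\Phi(U_{ij})\}_{i<j})$ is a $\frac{\sqrt{2q}+2}{q-2}$-spectral high-dimensional expander of dimension $2$, in which each vertex lies in at most $q^4$ triangles.
\end{maincor}

We do not treat $q$ even or $q = 3$, we do not claim that the bounds on $n$ are sharp, and Corollary \ref{corD} does not assert that every type occurs in every characteristic. The classification of finite simple groups is used only for Theorem \ref{thmC} and its consequences, through Proposition \ref{KL}.

Let us indicate what is borrowed. The passage from Lie algebras to groups is that of \cite[\S 3]{Cor}. As in \cite{CCKW,Cor}, our analysis of the image starts with a copy of $\SL_2$ given by Dickson's lemma. Those papers use $4 \times 4$ block matrices and a classification of overgroups of field extension subgroups. We use five blocks instead, the middle one being an almost arbitrary space with a form, and we produce root subgroups directly. For Theorem \ref{thmC} we multiply one generator, in a Weil representation, by a cubic phase. This is inspired by the polynomial transvections of \cite{CK}, and by the principle from quantum computation that the Clifford group and one more gate generate a dense subgroup (compare \cite{NRS}). The unfolding in Lemma \ref{unfold} is a variant of the simply laced covers of \cite{HKL,Mar19}. For comparison, a specially constructed Kazhdan group mapping onto all simple groups of Lie type of rank at least $2$ is given in \cite[Theorem 9.3]{EJK}.

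The paper is organised in the following way. Section \ref{sect:prelim} collects notation and known results, and Section \ref{sect:int} gives two ways of defining homomorphisms on $\mfU^+_A(\F_q)$. Section \ref{sect:gen} contains a criterion for surjectivity. We apply it in Section \ref{sect:equal} to obtain the quotients in Theorems \ref{thmA} and \ref{thmB}, and in Section \ref{sect:cross} to prove Theorem \ref{thmC}. The injectivity statement in Theorem \ref{thmA} and Corollary \ref{corE} are proved in Section \ref{sect:HDX}.

\section{Preliminaries}\label{sect:prelim}

\subsection*{Notation}
We put $\K := \F_q$, and $\F$ is always a finite extension of $\K$. The bracket means $g^{-1}h^{-1}gh$ for elements of a group, and $\xi\eta - \eta\xi$ for elements of a Lie algebra of endomorphisms.

\subsection{Kac-Moody groups}
Let $A = (A_{ij})_{i,j \in I}$ be a GCM. It is \emph{$r$-spherical} if all its principal submatrices of size at most $r$ are of finite type. Let $\mathcal{U}^+_{\CCC}$ be the associative $\CCC$-algebra with generators $e_i$ ($i \in I$) and the Serre relations
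\[
\ad(e_i)^{1-A_{ij}} e_j = 0 \qquad (i \neq j).
\]
It is graded by $\deg e_i = 1$. Let $\mathcal{U}^+_{\Z}$ be the subring generated by the divided powers $e_i^{(s)} = e_i^s/s!$, and let $\widehat{\mathcal{U}}^+_{\K}$ be the completion of $\mathcal{U}^+_{\Z} \otimes \K$ with respect to the grading.

The group $\mfU^+_A(\K)$ is the subgroup of the minimal Kac-Moody group generated by the positive real root subgroups. We denote the simple root subgroups by $U_i = \{x_i(\lambda) \mid \lambda \in \K\}$, and put $U_{ij} := \langle U_i, U_j \rangle$. For $2$-spherical $A$, the KMS-group $\mathscr{G}_A(\K)$ is the direct limit of the groups $U_i$ and $U_{ij}$. We need two known facts, both valid because $|\K| \geq 5$.

\begin{lemma}[{\cite{AM}, \cite[Theorem 8.51, Corollary 8.75]{Mar18}; see \cite[\S 2.3]{Cor}}]\label{model}
Let $A$ be $2$-spherical. Then the $U_i$ generate $\mfU^+_A(\K)$, and there is an injective homomorphism $\mfU^+_A(\K) \to (\widehat{\mathcal{U}}^+_{\K})^{\times}$ with $x_i(\lambda) \mapsto \sum_{s \geq 0} e_i^{(s)} \otimes \lambda^s$.
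\end{lemma}

\begin{lemma}[{\cite{AM}; see \cite[\S 3.2]{GV}}]\label{amalgam}
If $A$ is $3$-spherical, then the natural map $\mathscr{G}_A(\K) \to \mfU^+_A(\K)$ is an isomorphism.
\end{lemma}

\subsection{Classical groups}
To treat all types at once, we fix a ring with involution $(\D, \bar{\ })$ and a sign $\varepsilon$, in one of four ways.
\begin{center}
\begin{tabular}{llll}
case & $\D$ & involution & $\varepsilon$ \\ \hline
linear & $\F \times \F$ & exchange of the factors & $1$ \\
unitary & quadratic extension of $\F$ & Galois conjugation & $1$ \\
orthogonal & $\F$ & identity & $1$ \\
symplectic & $\F$ & identity & $-1$
\end{tabular}
\end{center}
A \emph{space} is a free $\D$-module $V$ of finite rank with a non-degenerate form, linear in the first variable, such that $\langle v', v \rangle = \varepsilon \overline{\langle v, v' \rangle}$. Spaces are classified by their rank, together with their discriminant in the orthogonal case. Outside the symplectic case they have orthogonal bases. A space of rank $n$ contains an orthogonal sum of $h$ hyperbolic planes whenever $2h < n$.

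Let $\Omega(V)$ be the derived subgroup of the isometry group. For $n \geq 7$ it is quasi-simple and has index prime to $p$ in the isometry group. The groups $\Omega(V)$ with $V$ of rank $n$ are precisely the classical groups of dimension $n$ over $\F$; see \cite[Chapter 2]{KL}.

All maps between $\D$-modules are $\D$-linear. For $\phi \in \End(V)$, we let $\phi^\dagger$ be its adjoint, and we put
\[
\hat\phi = (\phi)^{\wedge} := \phi - \phi^\dagger.
\]
We will write $V$ as an orthogonal sum of a space $W$ and of spaces $Z \oplus Z^*$, with $Z$ and $Z^*$ free and totally isotropic. We put $W^* := W$ and $Z^{**} := Z$. \emph{A map between summands is always extended by zero to an endomorphism of $V$.} Thus the adjoint of $\phi \colon Z_1 \to Z_2$ is a map $Z_2^* \to Z_1^*$. We set
\[
\mfu(Z_1,Z_2) := \{ \hat\phi \mid \phi \in \Hom(Z_1,Z_2) \} = \mfu(Z_2^*,Z_1^*).
\]
For a totally isotropic summand $Z$, we view $g \in \GL(Z)$ as the isometry which acts as $g$ on $Z$, as $(g^\dagger)^{-1}$ on $Z^*$, and trivially on the other summands.

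If $\xi^\dagger = -\xi$ and $\xi^3 = 0$, then $\exp \xi := 1 + \xi + \frac12 \xi^2$ is an isometry of order dividing $p$. If every product of three factors from $\{\xi, \eta\}$ is zero, then
\begin{equation}\label{BCH}
[\exp\xi, \exp\eta] = \exp[\xi,\eta], \qquad \exp\xi \exp\eta = \exp(\xi+\eta) \exp(\tfrac12[\xi,\eta]).
\end{equation}

The unipotent radicals of two opposite proper parabolic subgroups generate $\Omega(V)$ \cite[Proposition 6.2]{BT}. In our notation this reads as follows.

\begin{lemma}\label{radicals}
Let $V = E \oplus W \oplus E^*$ have rank at least $7$, with $E \neq 0$ (and possibly $W = 0$). Then $\Omega(V)$ is generated by $\exp(\mfu(E,W) + \mfu(E,E^*))$ and $\exp(\mfu(E^*,W) + \mfu(E^*,E))$.
\end{lemma}

\subsection{Dickson's lemma over a product of fields}
Let $R = \LL_1 \times \dots \times \LL_h$ be a product of finite extensions of $\K$. We call $z = (z_i) \in R^{\times}$ \emph{admissible} if $\LL_i = \F_p(z_i)$ for each $i$, and the minimal polynomials of the $z_i$ over $\K$ are pairwise distinct.

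\begin{lemma}\label{admissible}
If at most four of the $\LL_i$ have any given order, then $R$ has an admissible element.
\end{lemma}
\begin{proof}
It suffices to see that an extension $\LL/\K$ of degree $d$ has at least $4d$ non-zero elements which generate it over $\F_p$. If $|\LL| \in \{p, 9\}$, then $d = 1$ and this is clear. Otherwise $|\LL| \geq \max(25, 5^d)$, and the number of generators is at least $|\LL| - 2|\LL|^{1/2} \geq \frac35 |\LL| \geq 4d$.
\end{proof}

\begin{lemma}\label{dickson}
If $z$ is admissible, then the matrices $\left(\begin{smallmatrix} 1 & \lambda z \\ 0 & 1 \end{smallmatrix}\right)$ and $\left(\begin{smallmatrix} 1 & 0 \\ \lambda & 1 \end{smallmatrix}\right)$ with $\lambda \in \K$ generate $\SL_2(R)$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the group they generate. It projects onto each $\SL_2(\LL_i)$. This is Dickson's lemma \cite[Chapter 2, Theorem 8.4]{Gor} if $|\LL_i| \neq 9$, and it is clear if $|\LL_i| = 9$, since then $\LL_i = \K$. As $\SL_2(R)$ is perfect, it suffices to show that $\Gamma$ maps onto the product of the simple groups $\PSL_2(\LL_i)$.

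If it does not, then by P.~Hall's lemma on subdirect products, two of the projections, with indices $i \neq j$, differ by an isomorphism $\PSL_2(\LL_i) \to \PSL_2(\LL_j)$. Up to conjugation in $\mathrm{PGL}_2(\LL_j)$, this isomorphism is induced by a field isomorphism $\tau$. The product $\left(\begin{smallmatrix} 1 & \lambda z \\ 0 & 1 \end{smallmatrix}\right) \left(\begin{smallmatrix} 1 & 0 \\ 1 & 1 \end{smallmatrix}\right)$ has trace $2 + \lambda z$, so $\tau(2+\lambda z_i)^2 = (2+\lambda z_j)^2$ for all $\lambda \in \K$. Subtracting the equations for $\lambda$ and $-\lambda$ gives $\tau(\lambda z_i) = \lambda z_j$. Hence $\tau$ fixes $\K$ pointwise and maps $z_i$ to $z_j$, a contradiction.
\end{proof}

\section{Constructing group homomorphisms on \texorpdfstring{$\mfU^+_A(\K)$}{U+}}\label{sect:int}

In this section $A$ is $2$-spherical. The first lemma is a variant of \cite[Proposition 3.1]{Cor}.

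\begin{lemma}\label{integrate}
Let $a_i$ $(i \in I)$ be endomorphisms of a $\K$-vector space $V$ such that $a_i^3 = 0$ and
\begin{equation}\label{monomials}
a_i^{s} a_j a_i^{s'} = 0 \qquad \text{whenever } i \neq j,\ s,s' \geq 0 \text{ and } s + s' = 1 - A_{ij}.
\end{equation}
Then $x_i(\lambda) \mapsto \exp(\lambda a_i)$ extends to a homomorphism $\mfU^+_A(\K) \to \GL(V)$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the quotient of the free algebra $\Z[\frac12]\langle t_i \mid i \in I \rangle$ by the monomials $t_i^3$ and the monomials $t_i^s t_j t_i^{s'}$ of \eqref{monomials}. It is graded, and free as a $\Z[\frac12]$-module. The $t_i$ satisfy the Serre relations, so $e_i \mapsto t_i$ defines a graded homomorphism $\mathcal{U}^+_{\CCC} \to \Lambda \otimes \CCC$. It maps $\mathcal{U}^+_{\Z}$ into $\Lambda$, because $t_i^3 = 0$. It therefore induces a homomorphism from $\widehat{\mathcal{U}}^+_{\K}$ to the completion of $\Lambda \otimes \K$, which sends $x_i(\lambda)$ to $1 + \lambda t_i + \frac12 \lambda^2 t_i^2$. By Lemma \ref{model}, the image of $\mfU^+_A(\K)$ lies in $\Lambda \otimes \K$ itself. Now compose with $t_i \mapsto a_i$.
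\end{proof}

The lemma above cannot produce representations in another characteristic. For this we pass to a diagram to which Lemma \ref{amalgam} applies. Let $B$ be the simply laced GCM whose diagram is the hexagon with consecutive vertices
\[
1^-,\ 2^-,\ 3^-,\ 1^+,\ 2^+,\ 3^+,
\]
together with a seventh vertex $0$ joined only to $3^+$. This diagram has no triangle, so $B$ is $3$-spherical.

\begin{lemma}\label{unfold}
Suppose that $1,2,3 \in I$ form a triangle in the diagram of $A$, and that $A_{13} \leq -2$. Then there is a homomorphism $\mfU^+_A(\K) \to \mathscr{G}_B(\K)$ which is trivial on $U_i$ for $i \notin \{1,2,3\}$, and such that
\[
x_1(\lambda) \mapsto x_{1^+}(\lambda) x_{1^-}(\lambda) x_0(\lambda), \qquad x_i(\lambda) \mapsto x_{i^+}(\lambda) x_{i^-}(\lambda) \quad (i = 2,3).
\]
\end{lemma}
\begin{proof}
Put $J_1 := \{1^+, 1^-, 0\}$, $J_2 := \{2^+,2^-\}$, $J_3 := \{3^+,3^-\}$, and $J_i := \emptyset$ otherwise. Let $e_i' := \sum_{u \in J_i} e_u$. No two vertices of $J_i$ are adjacent, so the terms of this sum commute. Let $v \in J_j$ with $j \neq i$, and $u \in J_i$. Then $e_v$ is killed by $\ad(e_u)^2$, and by $\ad(e_u)$ unless $u$ is a neighbour of $v$. By inspection, $v$ has at most $-A_{ij}$ neighbours in $J_i$. Hence the $e_i'$ satisfy the Serre relations of $A$.

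The graded algebra homomorphism $e_i \mapsto e_i'$ respects the $\Z$-forms, since a divided power of a sum of commuting elements is a sum of products of divided powers. So it extends to the completions over $\K$, where it sends $x_i(\lambda)$ to $\prod_{u \in J_i} x_u(\lambda)$. We conclude by Lemma \ref{model}, applied to $A$ and $B$, and Lemma \ref{amalgam}, applied to $B$.
\end{proof}

\section{A generation criterion for classical groups}\label{sect:gen}

In this section we fix the following data. Let $R = R_1 \times \dots \times R_t$ with $t \geq 3$, where each $R_i$ is a non-zero $\D$-algebra which is free over $\D$ and is a finite product of finite fields. Let $z \in R$ be admissible. Let $W$ be a space, let $X$ and $Y$ be two copies of the $\D$-module $R$, and put
\[
V := (X \oplus X^*) \perp (Y \oplus Y^*) \perp W, \qquad M := X \oplus Y, \qquad E := X \oplus Y^*.
\]
The ring $R$ acts on $X$ and $Y$ by multiplication, and we view $\SL_2(R)$ as a subgroup of $\GL(M)$. The factors of $R$ give decompositions $X = \bigoplus X_i$ and $Y = \bigoplus Y_i$, and we put $M_i := X_i \oplus Y_i$. Let $\id \colon X \to Y$ be the identity of $R$, and let $\gamma \colon Y \to X$ be multiplication by $z$.

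\begin{definition}
A map $P \colon X \to X^*$ is \emph{linking} if, for all $i \neq j$, the maps $r^\dagger P r'$ with $r \in R_i$ and $r' \in R_j$ generate the additive group $\Hom(X_j, X_i^*)$. Likewise, $Q \colon Y^* \to Y$ is \emph{linking} if the maps $r Q r'^\dagger$ generate $\Hom(Y_j^*, Y_i)$ for all $i \neq j$.
\end{definition}

For $G \leqslant \Omega(V)$, let $W_G \subseteq W$ be the sum of the images of all maps $\phi \colon E \to W$ such that $\exp\hat\phi \in G$. It is invariant under the elements of $G$ which act trivially on $W^{\perp}$.

\begin{proposition}\label{criterion}
Let $\alpha \colon X \to W$ and $\beta, \sigma \colon W \to Y$ be maps, and put
\[
a := \hat\alpha + \hat\sigma, \qquad b := \hat\beta, \qquad c := \hat\gamma.
\]
Let $G \leqslant \Omega(V)$ contain $\exp(\lambda a)$, $\exp(\lambda b)$ and $\exp(\lambda c)$ for all $\lambda \in \K$. Suppose that:
\begin{enumerate}[(i)]
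\item $\beta\alpha = \id$, $\sigma\alpha = 0$, $\sigma\sigma^\dagger = 0$, and $\sigma\beta^\dagger$ is self-adjoint;
\item $\alpha^\dagger\alpha$ is linking, and so is at least one of $\beta\beta^\dagger$ and $\sigma\beta^\dagger$;
\item $W_G = W$.
\end{enumerate}
Then $G = \Omega(V)$.
\end{proposition}

Since $a = (\alpha - \sigma^\dagger)^{\wedge}$ and $b = (-\beta^\dagger)^{\wedge}$, the module $W_G$ always contains the images of $\alpha$, $\beta^\dagger$ and $\sigma^\dagger$.

\begin{proof}
Let $\mathfrak{n} := \mfu(E,W) + \mfu(E,E^*)$. Any product of three elements of $\mathfrak{n}$ is zero. By \eqref{BCH}, the set
\[
\mathfrak{l} := \{ \xi \in \mathfrak{n} \mid \exp\xi \in G \}
\]
is closed under brackets, under multiplication by $\F_p$, and hence under sums. For $\phi, \phi' \colon X \to W$ and $\chi, \chi' \colon W \to Y$, multiplying out gives
\begin{equation}\label{bracket}
[\hat\phi + \hat\chi,\ \hat\phi' + \hat\chi'] = \big( \chi\phi' - \chi'\phi - \phi^\dagger\phi' - \chi\chi'^\dagger \big)^{\wedge}.
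\end{equation}

\emph{Step 1: $G$ contains $\SL_2(R)$.} By \eqref{bracket} and (i) we have $[b,a] = (\id)^{\wedge}$. Thus
\begin{equation}\label{SL2gens}
\exp(\lambda c) = \begin{pmatrix} 1 & \lambda z \\ 0 & 1 \end{pmatrix}, \qquad [\exp b, \exp(\lambda a)] = \begin{pmatrix} 1 & 0 \\ \lambda & 1 \end{pmatrix}
\end{equation}
in $\GL(M)$, and Lemma \ref{dickson} applies.

\emph{Step 2: $G$ contains $\exp\mfu(M_j, M_i^*)$ and $\exp\mfu(M_j^*, M_i)$ for $i \neq j$.} For $r \in R$ put $a(r) := (\alpha r + r\sigma)^{\wedge}$ and $b(r) := (r\beta)^{\wedge}$. If $r$ is a unit and $h := \diag(r, r^{-1}) \in \SL_2(R)$, then $a(r) = h^{-1} a h$ and $b(r) = h^{-1} b h$. Every element of $R$ is a sum of two units, so $a(r), b(r) \in \mathfrak{l}$ for all $r \in R$.

Let $r \in R_i$ and $r' \in R_j$ with $i \neq j$. Using \eqref{bracket}, (i) and $rr' = 0$, we find
\begin{gather*}
[a(r), a(r')] = -(r^\dagger \alpha^\dagger\alpha r')^{\wedge}, \\
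[b(r), b(r')] = -(r \beta\beta^\dagger r'^\dagger)^{\wedge}, \qquad [a(r), b(r')] = -(r \sigma\beta^\dagger r'^\dagger)^{\wedge}.
\end{gather*}
By (ii), $\mathfrak{l}$ contains $\mfu(X_j, X_i^*)$ and $\mfu(Y_j^*, Y_i)$. The element $\left(\begin{smallmatrix} 0 & -1 \\ 1 & 0 \end{smallmatrix}\right)$ of $\SL_2(R_i)$ exchanges $X_i$ with $Y_i$ and $X_i^*$ with $Y_i^*$, and fixes the other summands. Conjugating by these elements for the indices $i$ and $j$ proves the claim.

\emph{Step 3: $G$ contains $\Omega(M \oplus M^*)$.} Let $Z, Z', Z''$ be among the modules $M_i$ and $M_i^*$. Assume that $Z \neq Z''$, and that the index of $Z'$ differs from those of $Z$ and $Z''$. For $\phi \colon Z \to Z'$ and $\chi \colon Z' \to Z''$, all triple products of $\hat\phi$ and $\hat\chi$ vanish, and $[\hat\chi, \hat\phi] = (\chi\phi)^{\wedge}$. The products $\chi\phi$ generate $\Hom(Z,Z'')$ additively. So if $G$ contains $\exp\mfu(Z,Z')$ and $\exp\mfu(Z',Z'')$, then it contains $\exp\mfu(Z,Z'')$.

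Given $i \neq j$, choose a third index $s$; here we use $t \geq 3$. The triple $(M_i, M_s^*, M_j)$ shows that $G$ contains $\exp\mfu(M_i,M_j) = \exp\mfu(M_j^*,M_i^*)$. The triples $(M_i, M_j, M_i^*)$ and $(M_i^*, M_j^*, M_i)$ then extend Step 2 to the case of equal indices. Hence $G$ contains $\exp\mfu(M,M^*)$ and $\exp\mfu(M^*,M)$, and Lemma \ref{radicals} gives the claim.

\emph{Step 4: conclusion.} Since $M \oplus M^* = E \oplus E^*$, the group $G$ contains $\SL(E)$ and $\exp\mfu(E,E^*)$. The additive group $\{\phi \in \Hom(E,W) \mid \hat\phi \in \mathfrak{l}\}$ is therefore stable under right multiplication by $\SL(E)$. The additive span of $\SL(E)$ is a ring containing all multiples of the off-diagonal matrix units, so it equals $\End(E)$. Our additive group is thus an $\End(E)$-submodule, and so it equals $\Hom(E, W_G)$. By (iii), $\mathfrak{l} = \mathfrak{n}$. Finally, $\left(\begin{smallmatrix} 0 & -1 \\ 1 & 0 \end{smallmatrix}\right) \in \SL_2(R)$ exchanges $E$ and $E^*$, and Lemma \ref{radicals} gives $G = \Omega(V)$.
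\end{proof}

\section{Quotients of \texorpdfstring{$\mfU^+_A(\F_q)$}{U+} isomorphic to classical groups in characteristic \texorpdfstring{$p$}{p}}\label{sect:equal}

For an integer $k \geq 4$, we use in this section the ring
\[
R = R_1 \times R_2 \times R_3, \qquad R_1 = R_2 = \D.
\]
Here $R_3$ is the extension of degree $k-2$ of $\D$ if $\D$ is a field, and $R_3 = \LL \times \LL$ with $[\LL : \F] = k-2$ in the linear case. By Lemma \ref{admissible} we may fix an admissible $z \in R$. Let $r_1, r_2, r_3$ be the identity elements of the three factors, and put $r_{3+s} := z^s r_3$. Since $R_3 = \D[zr_3]$, the elements $r_1, \dots, r_k$ form a $\D$-basis of $R$. We let $r_1^*, \dots, r_k^*$ be the dual basis of $Y^*$, so that $\langle r_i, r_j^* \rangle = \delta_{ij}$ for $r_i \in Y$.

\begin{lemma}\label{linking}
A self-adjoint map $P \colon X \to X^*$ is linking if $\langle P r_j, r_i \rangle \in \D^{\times}$ for $1 \leq i < j \leq 3$. A self-adjoint map $Q \colon Y^* \to Y$ is linking if $\langle Q r_j^*, r_i^* \rangle \in \D^{\times}$ for $1 \leq i < j \leq 3$.
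\end{lemma}
\begin{proof}
By taking adjoints, it suffices to consider $i < j$. Then $X_i = \D r_i$, so $\Hom(X_j, X_i^*)$ is identified with $\Hom(X_j, \D)$. This $R_j$-module is the direct sum of one line over each field factor of $R_j$. The functional $\langle P\,\cdot\,, r_i \rangle$ takes a unit value on $X_j$, so its component in each of these one or two lines is non-zero. It therefore generates the module. The argument for $Q$ is the same.
\end{proof}

\subsection{The type \texorpdfstring{$\HB$}{HB2(2)}}

\begin{lemma}\label{frames}
Let $k \geq 4$ and let $W$ be a space with $k \leq \operatorname{rk} W \leq 2k$. Then $W$ is spanned by vectors $u_1, \dots, u_k, w_1, \dots, w_k$ such that $\langle u_i, w_j \rangle = \delta_{ij}$ for all $i,j$, and such that $\langle u_i, u_j \rangle$ and $\langle w_i, w_j \rangle$ are units for $1 \leq i < j \leq 3$.
\end{lemma}
\begin{proof}
In the symplectic case we may assume that $k$ is even. Indeed, if $k$ is odd we split off a hyperbolic plane with basis $u_k, w_k$, and its complement has rank between $k-1$ and $2(k-1)$.

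In the symplectic case, choose $u_1, \dots, u_4$ with $\langle u_i, u_j \rangle = 1$ for $i < j$. This is possible because the Gram matrix has Pfaffian $1$, and the off-diagonal entries of its inverse are $\pm 1$. In the other cases, let $J$ be the $3 \times 3$ matrix of ones. For $\mu \in \F^{\times}$, the matrix $\mu(J - I_3)$ has determinant $2\mu^3$ and inverse $\mu^{-1}(\frac12 J - I_3)$. Every space of rank $3$ therefore has a basis with such a Gram matrix, and we choose $u_1, u_2, u_3 \in W$ accordingly.

Add vectors orthogonal to those already chosen, so as to obtain a basis $u_1, \dots, u_k$ of a non-degenerate $W' \subseteq W$. Let $u_1', \dots, u_k'$ be the dual basis of $W'$. Then $\langle u_i, u_j \rangle$ and $\langle u_i', u_j' \rangle$ are units for $i < j \leq 3$.

The complement $W'^{\perp}$ has rank at most $k$. Let $v_1, \dots, v_k$ be an orthogonal basis of it, or in the symplectic case a basis made of consecutive, mutually orthogonal hyperbolic pairs, followed by zeros. Put $w_i := u_i' + v_i$. All requirements hold, except perhaps, in the symplectic case, that $\langle u_1', u_2' \rangle + \langle v_1, v_2 \rangle \neq 0$. If this fails, replace $v_1$ by $-v_1$.
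\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thmA}]
Let $V$ be a space of rank $n \geq 20$ and put $k := \lfloor n/5 \rfloor \geq 4$. Then $5k \leq n \leq 6k$. So we can decompose $V$ as in Section \ref{sect:gen}, with $W$ of rank $n - 4k \in [k, 2k]$. With the vectors of Lemma \ref{frames}, define
\[
\alpha(r_i) := u_i, \qquad \beta(v) := \sum_i \langle v, w_i \rangle r_i, \qquad \sigma := 0,
\]
so that $\beta^\dagger(r_i^*) = w_i$. The operators $a$, $b$, $c$ of Proposition \ref{criterion} act as follows, and vanish on the remaining summands:
\[
a \colon X \to W \to X^*, \qquad b \colon Y^* \to W \to Y, \qquad c \colon Y \to X, \quad X^* \to Y^*.
\]
Hence all triple products of $a$ and $b$ vanish, and $c^2 = cac = cbc = aca = bcb = 0$. By Lemma \ref{integrate}, applied to $(a_1,a_2,a_3) = (a,b,c)$, we obtain a homomorphism
\begin{equation}\label{PhiA}
\Phi \colon \mfU^+_{\HB}(\K) \to \Omega(V).
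\end{equation}
We apply Proposition \ref{criterion} to its image. Condition (i) holds because $\langle u_i, w_j \rangle = \delta_{ij}$. The maps $\alpha^\dagger\alpha$ and $\beta\beta^\dagger$ are linking by Lemma \ref{linking}. Condition (iii) holds because the $u_i$ and $w_i$ span $W$. So $\Phi$ is surjective.
\end{proof}

\subsection{Diagrams with a multiple edge on a cycle}
The construction above uses both double edges. With only one multiple edge available, we arrange that $\beta\beta^\dagger = 0$ and use $\sigma\beta^\dagger$ in its place.

\begin{lemma}\label{iotapi}
Let $W_0$ be a space of rank $d \geq 1$, and let $k \geq 2d+3$. Then there are vectors $w_1, w_2, w_3 \in W_0$ with $\langle w_i, w_j \rangle \in \D^{\times}$ for $i \neq j$, and maps $\iota \colon W_0 \to R$ and $\pi \colon R \to W_0$, such that:
\begin{enumerate}[(i)]
\item $\pi\iota$ is the identity of $W_0$, and $\pi z \iota = 0$;
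\item for $i \leq 3$ we have $\pi(r_i) = w_i$, and the $r_i$-coordinate of $\iota(v)$ is $\langle v, w_i \rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the symplectic case take a hyperbolic pair $w_1, w_2$ and $w_3 := w_1 + w_2$. Otherwise take $w_1 = w_2 = w_3$ with $\langle w_1, w_1 \rangle \in \D^{\times}$. For a basis $v_1, \dots, v_d$ of $W_0$, put
\[
\iota(v_s) := r_{2s+2} + \sum_{i=1}^3 \langle v_s, w_i \rangle r_i.
\]
Then $z\iota(v_s) \in r_{2s+3} + \D r_1 + \D r_2 + \D r_4$. So the family
\[
r_1,\ r_2,\ r_3,\ \iota(v_1),\ z\iota(v_1),\ \dots,\ \iota(v_d),\ z\iota(v_d)
\]
is unitriangular with respect to $r_1, \dots, r_{2d+3}$. It is thus part of a basis, and $\pi$ can be prescribed freely on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Label the cycle $1, 2, \dots, m$ in such a way that $A_{1m} \leq -2$. Let $V$ be a space of rank $n > 10m^2$, and write $n = 2mk + d$ with $1 \leq d \leq 2m$. Then $k \geq 5m \geq 2d+3$. Decompose
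\[
V = W_0 \perp (V_1 \oplus V_1^*) \perp \dots \perp (V_m \oplus V_m^*),
\]
where $W_0$ has rank $d$ and each $V_s$ is a copy of $R$. Put $X := V_1$ and $Y := V_m$, and let $W$ be the sum of $W_0$ and of the $V_s \oplus V_s^*$ with $2 \leq s \leq m-1$. For $s < m$, let $\jmath_s \colon V_s \to V_{s+1}$ be the identity of $R$.

\emph{The operators.} Regard the maps of Lemma \ref{iotapi} as maps $\iota \colon W_0 \to V_2$ and $\pi \colon V_2 \to W_0$. Their adjoints are maps $\iota^\dagger \colon V_2^* \to W_0$ and $\pi^\dagger \colon W_0 \to V_2^*$, and $\pi\iota = \iota^\dagger\pi^\dagger = 1_{W_0}$. Define
\[
\rho := 1_{W_0} - \tfrac12 \pi + \iota^\dagger, \qquad \alpha := (1 + \tfrac12 \pi^\dagger\pi)\jmath_1, \qquad \beta := \jmath_{m-1} \cdots \jmath_2, \qquad \sigma := \beta\iota\rho.
\]
Then $\beta\alpha = \id$, and
\[
\rho\alpha = (-\tfrac12 \pi + \tfrac12 \iota^\dagger\pi^\dagger\pi)\jmath_1 = 0, \qquad \rho\rho^\dagger = 1_{W_0} - \tfrac12 \pi\iota - \tfrac12 \iota^\dagger\pi^\dagger = 0.
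\]
Moreover,
\begin{equation}\label{PS}
\alpha^\dagger\alpha = (\pi\jmath_1)^\dagger(\pi\jmath_1), \qquad \sigma\beta^\dagger = (\beta\iota)(\beta\iota)^\dagger.
\end{equation}
This gives condition (i) of Proposition \ref{criterion}. For $i \leq 3$ we have $\pi\jmath_1(r_i) = w_i = (\beta\iota)^\dagger(r_i^*)$, so condition (ii) follows from \eqref{PS} and Lemma \ref{linking}. With $a$, $b$, $c$ as in that proposition, put
\[
a_1 := a, \qquad a_s := \hat\jmath_s \quad (2 \leq s \leq m-1), \qquad a_m := c,
\]
and $a_i := 0$ for the vertices $i$ outside the cycle.

\emph{The relations.} We check the hypotheses of Lemma \ref{integrate}. For $s \geq 2$, the operator $a_s$ maps $V_s \to V_{s+1}$ and $V_{s+1}^* \to V_s^*$, with indices modulo $m$, and is zero elsewhere. So for $s, s' \geq 2$ we have $a_s^2 = a_s a_{s'} a_s = 0$, and $a_s a_{s'} = 0$ unless $s' = s \pm 1$.

Put $W_1 := W_0 \oplus V_2 \oplus V_2^*$. Then $a_1 \in \mfu(E, W_1)$, so $a_1^3 = 0$. For $3 \leq s \leq m-1$, the operator $a_1$ kills the image of $a_s$, so $a_1 a_s = 0$; taking adjoints gives $a_s a_1 = 0$. Both $a_1$ and $a_2$ lie in $\mfu(E + V_3^*, W_1)$, so all their triple products vanish. Next, $cac = 0$ because $cV \subseteq E$, $aE \subseteq W$ and $cW = 0$. Finally, condition (i) gives
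\[
a^2 = (\sigma - \alpha^\dagger)(\alpha - \sigma^\dagger) = -\alpha^\dagger\alpha,
\]
and so $a^2 c a = -\alpha^\dagger\alpha\gamma\sigma$. This is zero, because it contains the factor $\pi\jmath_1\gamma\beta\iota = \pi z \iota$. Taking adjoints gives $aca^2 = 0$.

Every monomial in \eqref{monomials} has as a factor one of the vanishing products above, or an operator $a_i = 0$. We thus obtain a homomorphism $\mfU^+_A(\K) \to \Omega(V)$. Let $G$ be its image.

\emph{Surjectivity.} For $2 \leq s \leq m-1$, the element $\exp(\lambda a_s)$ is the block elementary matrix $1 + \lambda\jmath_s$ of $\GL(V_1 \oplus \dots \oplus V_m)$. Iterated commutators of these matrices give $\exp(\lambda b) \in G$.

It remains to check condition (iii). The images of $\beta^\dagger$, $\alpha$ and $\sigma^\dagger$ show in turn that $W_G$ contains $V_2^*$, $V_2$ and $W_0$. For the last of these, note that $\sigma^\dagger(Y^*) = \rho^\dagger(W_0)$, and that $\rho^\dagger v \equiv v$ modulo $V_2 \oplus V_2^*$ for $v \in W_0$. As $a_{m-1} = (-\jmath_{m-1}^\dagger)^{\wedge}$, the module $W_G$ also contains $V_{m-1}^*$. It is invariant under $\exp a_s$ for $2 \leq s \leq m-2$, so it contains $V_s$ and $V_s^*$ for $2 \leq s \leq m-1$. Hence $W_G = W$, and $G = \Omega(V)$ by Proposition \ref{criterion}.
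\end{proof}

\section{Quotients of \texorpdfstring{$\mfU^+_A(\F_q)$}{U+} in characteristic \texorpdfstring{$\ell \neq p$}{different from p}}\label{sect:cross}

\subsection{The Weil representation}
We recall some standard facts, for which we refer to \cite{Ger}. Let $V = L \oplus L^*$ be a symplectic space over $\F$ and put $N := |L^*|$. Let $\zeta := e^{2\pi i/p}$ and $\psi(x) := \zeta^{\Tr_{\F/\F_p}(x)}$. We regard $f \in \Sym(L)$ as a polynomial function on $L^*$, and we let $D(f)$ be the operator of multiplication by $\psi \circ f$ on $\CCC^{L^*} = \CCC^N$.

There are unitary operators $T(v)$, for $v \in V$, such that $T(v) = D(v)$ for $v \in L$, such that $T(v)$ is translation by $v$ for $v \in L^*$, and such that
\[
T(v)T(v') = \psi(\tfrac12 \langle v, v' \rangle)\, T(v+v').
\]
They form a basis of $\End(\CCC^N)$. They generate an extraspecial group $\mathcal{E}$ of order $pN^2$ and exponent $p$, with $\mathcal{E}/Z(\mathcal{E}) = V$. The \emph{Weil representation} is a homomorphism $\omega \colon \Sp(V) \to \mathrm{U}(N)$, with matrix entries in $\Z[\zeta, \frac1p]$, such that
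\[
\omega(g) T(v) \omega(g)^{-1} = T(gv).
\]
It maps the pointwise stabiliser of $L$ onto $\{D(f) \mid f \in \Sym^2(L)\}$.

Let $L_0 \subseteq L$ be a subspace and $f \in \Sym(L_0)$. By Fourier expansion, $D(f)$ is a linear combination of the $T(v)$ with $v \in L_0$. Consequently,
\begin{equation}\label{covariance}
\omega(g) D(f) \omega(g)^{-1} = D(gf) \qquad \text{for all } g \in \Sp(V) \text{ with } gL_0 \subseteq L.
\end{equation}

\begin{lemma}\label{clifford}
Suppose that $\dim L \geq 4$, and let $\xi_1, \xi_2, \dots$ be a basis of $L$. Let $G \leqslant \mathrm{U}(N)$ contain $\omega(\Sp(V))$ and $D(\xi_1\xi_2\xi_3)$. Then $G$ contains $\mathcal{E}$, and $N_G(\mathcal{E})$ induces on $V$ the full symplectic group of the $\F_p$-bilinear form $\Tr_{\F/\F_p}\langle \cdot, \cdot \rangle$.
\end{lemma}
\begin{proof}
Let $\mathcal{F} := \{ f \in \Sym(L) \mid D(f) \in G \}$. This additive group contains $\Sym^2(L)$, and it is invariant under $\GL(L)$ by \eqref{covariance}.

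For $x \in \F$, let $\Pi_x$ be multiplication by the indicator function of $\{\xi_1\xi_2 = x\}$. Then $D(\xi_1\xi_2\xi_3) = \sum_x \Pi_x T(x\xi_3)$. Choose $g \in \Sp(V)$ which fixes $\xi_1$ and $\xi_2$ and sends $\xi_3$ to the vector $\xi_3^*$ of the dual basis. Each $\Pi_x$ is a linear combination of the $T(v)$ with $v \in \F\xi_1 + \F\xi_2$, so it commutes with $\omega(g)$. Hence $G$ contains $\sum_x \Pi_x T(x\xi_3^*)$. This operator is induced by the permutation of $L^*$ which adds $\xi_1\xi_2$ to the third coordinate. After permuting the basis, we see that $\mathcal{F}$ is invariant under the substitution $\xi_h \mapsto \xi_h + \xi_i\xi_j$, for any distinct $h,i,j$.

We claim that $\xi_3\mu \in \mathcal{F}$ for every non-constant monomial $\mu$ in $\xi_1, \xi_2$, with any coefficient in $\F$. This holds when $\mu$ has degree $1$. If it holds for $\mu$, and $i \in \{1,2\}$, then the substitution $\xi_3 \mapsto \xi_3 + \xi_i\xi_4$ gives $\xi_4\xi_i\mu \in \mathcal{F}$. Exchanging $\xi_3$ and $\xi_4$ proves the claim for $\xi_i\mu$.

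The substitution $\xi_3 \mapsto \xi_3 + \xi_i$ now shows that $\mathcal{F}$ contains all monomials in $\xi_1, \xi_2$ of degree at least $2$. It also contains those of degree $1$, because $\xi_i^{|\F|}$ and $\xi_i$ define the same function. So $G$ contains multiplication by $\zeta^{\varphi}$, for every function $\varphi \colon L^* \to \F_p$ which depends on only two coordinates and vanishes at $0$. Every $\F_p$-linear form and every $\F_p$-quadratic form on $L^*$ is a sum of such functions.

The linear forms give the $T(v)$ with $v \in L$, and their conjugates under $\omega(\Sp(V))$ generate $\mathcal{E}$. The quadratic forms give elements of $N_G(\mathcal{E})$ which induce the whole pointwise stabiliser of $L$ in the symplectic group over $\F_p$. Conjugating by an element of $\omega(\Sp(V))$ we get the pointwise stabiliser of $L^*$. Now apply Lemma \ref{radicals} over $\F_p$, where it is valid for $p = 3$ as well.
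\end{proof}

We will also use the maximality of the subgroups in Aschbacher's class $\mathcal{C}_6$.

\begin{proposition}[{\cite[Main Theorem, Tables 3.5.A and 3.5.B, and \S 4.6]{KL}}]\label{KL}
Let $N \geq 13$ be a power of the odd prime $p$, and let $\ell \neq p$ be prime. Then the normaliser in $\Sigma_{N,\ell}$ of an absolutely irreducible extraspecial subgroup of order $pN^2$ and exponent $p$ is a maximal subgroup of $\Sigma_{N,\ell}$.
\end{proposition}

\subsection{A cubic perturbation}
Let $\F = \F_{q^s}$. At most $4|\F|^{1/2}$ elements of $\F$ have their square in a proper subfield. So for $s$ large we can choose $\theta_1, \dots, \theta_5 \in \F^{\times}$ whose squares each generate $\F$ over $\F_p$ and are pairwise non-conjugate over $\K$. We work in the symplectic case, with
\[
R_i := \F \times \F \quad (1 \leq i \leq 5), \qquad z := (\theta_1, -\theta_1, \dots, \theta_5, -\theta_5) \in R.
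\]
An automorphism sending $\theta_i$ to $-\theta_i$ would fix $\theta_i^2$, and so would be trivial. Hence $z$ is admissible.

The elements $1, z, \dots, z^9$ form a basis of $R$, and the minimal polynomial $F(\mathsf{t}) = \prod_i (\mathsf{t}^2 - \theta_i^2)$ of $z$ over $\F$ is even. Thus $R = R^+ \oplus R^-$, where $R^+$ and $R^-$ are spanned by the even and the odd powers of $z$ respectively, and $zR^{\pm} = R^{\mp}$.

Let $V_1 = X$, $V_2$ and $V_3 = Y$ be copies of $R$, each decomposed as $V_i^+ \oplus V_i^-$. Let $\jmath_1 \colon V_1 \to V_2$ and $\jmath_2 \colon V_2 \to V_3$ be the identity of $R$. Put
\[
L := V_1 \oplus V_2 \oplus V_3, \qquad V := L \oplus L^*, \qquad W := V_2 \oplus V_2^*,
\]
so that $N = |\F|^{30}$. Write $u_i$ for the coefficient of $z^i$ in $u \in V_2$. Define $P \colon V_2 \to V_2^*$ and $S \colon V_2^* \to V_2$ by
\[
\langle Pu, u' \rangle = u_7 u_9' - u_9 u_7', \qquad Sv = \langle 1, v \rangle z^2 - \langle z^2, v \rangle 1.
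\]
The forms $\langle P\,\cdot\,, \cdot \rangle$ and $\langle S\,\cdot\,, \cdot \rangle$ are alternating, which means that $P$ and $S$ are self-adjoint. They are maps $V_2^- \to (V_2^-)^*$ and $(V_2^+)^* \to V_2^+$ respectively, and $PzS = 0$. Put
\[
\alpha := (1+P)\jmath_1, \qquad \beta := \jmath_2, \qquad \sigma := \jmath_2 S,
\]
and let $a$, $b$, $c$ be as in Proposition \ref{criterion}.

\begin{lemma}\label{Spgen}
The elements $\exp(\lambda a)$, $\exp(\lambda b)$ and $\exp(\lambda c)$, with $\lambda \in \K$, satisfy \eqref{SL2gens} and generate $\Sp(V)$.
\end{lemma}
\begin{proof}
We apply Proposition \ref{criterion}. Condition (i), which implies \eqref{SL2gens}, follows from $S\jmath_1 = SP = S^2 = 0$. Condition (iii) holds because the images of $\alpha$ and $\beta^\dagger$ span $W$.

We have $\alpha^\dagger\alpha = 2\jmath_1^\dagger P \jmath_1$ and $\sigma\beta^\dagger = \jmath_2 S \jmath_2^\dagger$. Index the primitive idempotents of $R$ by the roots $\theta$ of $F$. For (ii) it suffices to show that, in this basis and its dual, the $(\theta,\theta')$-entries of $P$ and $S$ are non-zero whenever $\theta^2 \neq \theta'^2$. For $S$ this entry is $\pm(\theta^2 - \theta'^2)$. The idempotent indexed by $\theta$ is a non-zero multiple of the value at $z$ of
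\[
F(\mathsf{t})/(\mathsf{t} - \theta) = \mathsf{t}^9 + \theta \mathsf{t}^8 + (\theta^2 + \kappa) \mathsf{t}^7 + \cdots, \qquad \kappa := -\textstyle\sum_i \theta_i^2.
\]
So the entry of $P$ is also a non-zero multiple of $\theta^2 - \theta'^2$.
\end{proof}

Let $\Delta \in \Sym^3(L)$ be the determinant of the $3 \times 3$ matrix whose $i$-th row consists of the vectors $1, z^2, z^4$ of $V_i$. Its nine entries are linearly independent in $L$.

\begin{proposition}\label{quantum}
Let $A$ be as in Lemma \ref{unfold}. There is a homomorphism $\Psi \colon \mfU^+_A(\K) \to \mathrm{U}(N)$, trivial on $U_i$ for $i \notin \{1,2,3\}$, such that
\[
x_1(\lambda) \mapsto \omega(\exp \lambda a) D(\lambda\Delta), \qquad x_2(\lambda) \mapsto \omega(\exp \lambda b), \qquad x_3(\lambda) \mapsto \omega(\exp \lambda c).
\]
Moreover, $D(\lambda\Delta)$ commutes with $\omega(\exp \mu a)$ and $\omega(\exp \mu b)$ for all $\lambda, \mu \in \K$.
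\end{proposition}
\begin{proof}
Put
\[
a_1^{\pm} := (\jmath_1|_{V_1^{\pm}})^{\wedge}, \qquad a_2^{\pm} := (\jmath_2|_{V_2^{\pm}})^{\wedge}, \qquad a_3^{\pm} := (\gamma|_{V_3^{\pm}})^{\wedge}, \qquad \nu := (P\jmath_1 + \jmath_2 S)^{\wedge}.
\]
Then $a = a_1^+ + a_1^- + \nu$, $b = a_2^+ + a_2^-$ and $c = a_3^+ + a_3^-$. By Lemma \ref{unfold}, it suffices to show that
\[
x_{i^{\pm}}(\lambda) \mapsto y_{i^{\pm}}(\lambda) := \omega(\exp \lambda a_i^{\pm}), \qquad x_0(\lambda) \mapsto y_0(\lambda) := \omega(\exp \lambda\nu) D(\lambda\Delta)
\]
defines a homomorphism on $\mathscr{G}_B(\K)$. This means that each $y_u$ is additive, that $y_u$ and $y_v$ commute for non-adjacent $u,v$, and that for each edge $\{u,v\}$ we have
\begin{equation}\label{heis}
y_u(\mu) y_v(\lambda) y_u(\mu)^{-1} = y_v(\lambda) y(\lambda\mu)
\end{equation}
for some additive map $y$ whose image commutes with those of $y_u$ and $y_v$.

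The relations among the vertices of the hexagon hold because the $\exp(\lambda a_i^{\pm})$ are the block elementary matrices of $\GL(L)$ attached to the arrows of the cycle
\[
V_1^- \to V_2^- \to V_3^- \to V_1^+ \to V_2^+ \to V_3^+ \to V_1^-.
\]
It remains to treat the vertex $0$.

\emph{The linear part.} The operator $\nu = P\jmath_1 - \jmath_1^\dagger P + \jmath_2 S - S\jmath_2^\dagger$ has the four components
\[
V_1^- \to (V_2^-)^*, \qquad V_2^- \to (V_1^-)^*, \qquad (V_2^+)^* \to V_3^+, \qquad (V_3^+)^* \to V_2^+.
\]
From this we read off that $\nu^2 = \nu a_2^- = \nu a_3^- = \nu a_1^+ = 0$, and that
\[
\nu a_1^- = -\jmath_1^\dagger P \jmath_1, \qquad \nu a_2^+ = -\jmath_2 S \jmath_2^\dagger.
\]
Two skew-adjoint operators commute if their product is self-adjoint. So $\nu$ commutes with $a_1^{\pm}$, $a_2^{\pm}$ and $a_3^-$. The operator $a_3^+$ has components $V_3^+ \to V_1^-$ and $(V_1^-)^* \to (V_3^+)^*$. Thus $(a_3^+)^2 = a_3^+ \nu a_3^+ = 0$ and $\nu a_3^+ \nu = (PzS)^{\wedge} = 0$. So \eqref{BCH} applies to multiples of $\nu$ and $a_3^+$.

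\emph{The cubic part.} Let $L_0 \subseteq L$ be spanned by the entries of $\Delta$ and by $z, z^3, z^5 \in V_1$. By the choice of $P$ we have $\nu L_0 = 0$, and clearly $a_3^+ L_0 \subseteq L_0$. Hence $[a_3^+, \nu]$ also kills $L_0$. By \eqref{covariance}, the operators $D(f)$ with $f \in \Sym(L_0)$ commute with $\omega(\exp \lambda\nu)$ and with $\omega(\exp \lambda[a_3^+,\nu])$. In particular $y_0$ is additive.

The operators $a_1^-, a_2^-, a_3^-$ kill the entries of $\Delta$, while $\exp(\mu a_1^+)$ and $\exp(\mu a_2^+)$ add a multiple of one row to another. So all five exponentials fix $\Delta$. Hence $y_0$ commutes with $y_u$ for $u \neq 3^+$, and the last assertion of the proposition holds.

Finally, let $\Delta'$ be obtained from $\Delta$ by replacing the last row by $z, z^3, z^5 \in V_1$. Then $\exp(\mu a_3^+)$ sends $\Delta$ to $\Delta + \mu\Delta'$, and it fixes $\Delta'$. So \eqref{heis} holds for $(u,v) = (3^+, 0)$, with
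\[
y(\lambda) := \omega(\exp \lambda[a_3^+, \nu])\, D(\lambda\Delta').
\]
By what we have shown, $y$ is additive and commutes with $y_0$ and $y_{3^+}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Label the triangle so that $A_{13} \leq -2$, and let $G$ be the image of the homomorphism $\Psi$ of Proposition \ref{quantum}.

We first separate the two factors of $\Psi(x_1(\lambda))$. The factor $D(\lambda\Delta)$ cancels in the commutator $[\Psi(x_2(1)), \Psi(x_1(\lambda))]$. By \eqref{SL2gens} and Lemma \ref{dickson}, $G$ therefore contains $\omega(\SL_2(R))$. The element $h := -1 \in \SL_2(R)$ acts as $1$ on $W$ and as $-1$ on $W^{\perp}$. So it conjugates $a$ to $-a$. It fixes $\Delta$, since it changes the sign of two rows. Hence
\[
\Psi(x_1(\lambda)) \cdot \omega(h) \Psi(x_1(\lambda)) \omega(h)^{-1} = D(2\lambda\Delta).
\]
It follows that $G$ contains $D(\lambda\Delta)$ and $\omega(\exp \lambda a)$ for all $\lambda \in \K$. By Lemma \ref{Spgen}, $G$ is generated by $\omega(\Sp(V))$ and the $D(\lambda\Delta)$.

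The group $\Sp(V)$ is perfect, and $D(\lambda\Delta)$ has odd order and is conjugated to its inverse by $\omega(-1_V)$. So $G \leqslant \SU(N)$, and its matrix entries lie in $\Z[\zeta,\frac1p]$.

Extend the entries of $\Delta$ to a basis of $L$, with $\xi_1, \xi_2, \xi_3$ the diagonal entries. Applying to $\Delta$ the three operations $f \mapsto f - f|_{\xi_i \mapsto -\xi_i}$ gives $8\xi_1\xi_2\xi_3$. By \eqref{covariance} we get $D(\xi_1\xi_2\xi_3) \in G$, so Lemma \ref{clifford} applies to $G$.

Let $\ell \neq p$. Reduce modulo a prime of $\Z[\zeta,\frac1p]$ above $\ell$; the residue field is $\F_{\ell^o}$. If $o$ is even, then $\ell^{o/2} \equiv -1 \pmod p$, so complex conjugation preserves this prime and induces the involution of $\F_{\ell^o}$. In both cases the reduction $G_\ell$ of $G$ is thus a subgroup of $\Sigma := \Sigma_{N,\ell}$. Reduction is injective on $p$-th roots of unity. So $\mathcal{E}$ embeds in $G_\ell$, and it is absolutely irreducible, being faithful of degree $N$.

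An element of $N_{\Sigma}(\mathcal{E})$ centralises the scalar group $Z(\mathcal{E})$, so it acts symplectically on $\mathcal{E}/Z(\mathcal{E})$. If this action is trivial, the element induces an inner automorphism of $\mathcal{E}$, and then it lies in $Z(\Sigma)\mathcal{E}$ by Schur's lemma. Lemma \ref{clifford} therefore gives
\[
N_{\Sigma}(\mathcal{E}) \leqslant Z(\Sigma) G_\ell.
\]
The inclusion is strict. Indeed, the commutator of $D(\xi_1\xi_2\xi_3)$ with $T(\xi_3^*)$ is $D(\pm\xi_1\xi_2)$, whose reduction does not lie in $\mathcal{E}$. By Proposition \ref{KL} we get $Z(\Sigma) G_\ell = \Sigma$. As $\Sigma$ is perfect, $G_\ell = \Sigma$.

It remains to prove density. The group $G$ is infinite, since it maps onto $\Sigma_{N,\ell}$ for every $\ell \neq p$. So the complexified Lie algebra of its closure is a non-zero $G$-invariant subspace of $\mathfrak{sl}_N(\CCC)$. The $T(v)$ with $v \neq 0$ form a basis of $\mathfrak{sl}_N(\CCC)$. They are eigenvectors for the conjugation action of $\mathcal{E}$, with pairwise distinct characters, and $\omega(\Sp(V))$ permutes them transitively. So this subspace is all of $\mathfrak{sl}_N(\CCC)$, and $G$ is dense in $\SU(N)$.
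\end{proof}

\section{Spectral high-dimensional expanders from classical groups}\label{sect:HDX}

\subsection{The rank 2 subgroups}
The next result completes the proof of Theorem \ref{thmA}. It also shows that the resulting coset complexes have the full coset graphs of the groups $U_{ij}$ as vertex links, as in \cite[Theorem 4.3]{GV}.

\begin{proposition}
The homomorphism $\Phi$ of \eqref{PhiA} is injective on each $U_{ij}$. Moreover, $\Phi(U_{ij}) \cap \Phi(U_{ih}) = \Phi(U_i)$ whenever $\{h,i,j\} = \{1,2,3\}$.
\end{proposition}
\begin{proof}
By \eqref{BCH}, the group $\Phi(U_{12})$ consists of the elements $\exp(\lambda_1 a + \lambda_2 b + \lambda_3 [b,a])$ with $\lambda_i \in \K$. There are $q^3$ of them, so $\Phi$ is injective on $U_{12}$. Such an element fixes $Y^*$ pointwise only if $\lambda_2 = \lambda_3 = 0$. Since $\Phi(U_{13})$ fixes $Y^*$ pointwise, we get $\Phi(U_{12}) \cap \Phi(U_{13}) = \Phi(U_1)$.

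Every element of $U_{13}$ is uniquely of the form $u = x_3(\lambda_0) x_1(\lambda_1) x_{13}(\lambda_2) x_{113}(\lambda_3)$. Here $x_{13}(\lambda)$ and $x_{113}(\lambda)$ are the exponentials of $\lambda$ times the root vectors $[e_1,e_3]$ and $\frac12[e_1,[e_1,e_3]]$. Give the summands $Y, X, W, X^*, Y^*$ the degrees $0, \dots, 4$, so that $a$ and $c$ have degree $1$. The components $Y \to X$, $X \to W$ and $Y \to W$ of $\Phi(u)$ are then $\lambda_0\gamma$, $\lambda_1\alpha$ and $\lambda_2\alpha\gamma$. If $\lambda_1 = \lambda_2 = 0$, the component $X \to Y^*$ is $\frac12 \lambda_3 \gamma^\dagger\alpha^\dagger\alpha$.

Since $\gamma$ is bijective and $\alpha^\dagger\alpha \neq 0$, it follows that $\Phi$ is injective on $U_{13}$. It also follows that $u \in U_3$ as soon as $\Phi(u)$ preserves $M$. The group $\Phi(U_{23})$ preserves $M$, so $\Phi(U_{13}) \cap \Phi(U_{23}) = \Phi(U_3)$. The remaining assertions follow by exchanging the roles of $X$ and $Y^*$, and of $a$ and $b$.
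\end{proof}

\subsection{Coset complexes}
For subgroups $H_1, H_2, H_3$ of a finite group $G$, the complex $\mathcal{CC}(G, \{H_i\})$ has vertex set $\bigsqcup_i G/H_i$, and its triangles are the sets $\{gH_1, gH_2, gH_3\}$. The link of a vertex $gH_i$ is isomorphic to the coset graph of $H_i$ with respect to the two subgroups $H_i \cap H_j$, $j \neq i$. The complex is a \emph{$\lambda$-spectral high-dimensional expander} if the random walks on all vertex links, and on the weighted $1$-skeleton, have second eigenvalue at most $\lambda$; see \cite[\S 2]{GV}.

The argument below is that of \cite{GV}, with a standard estimate for the links (compare \cite[\S 3]{CK}). We include it to show that it needs no injectivity hypothesis.

\begin{proof}[Proof of Corollary \ref{corE}]
The complex is connected because the $\Phi(U_{ij})$ generate $G$. Each vertex lies in at most $\max |U_{ij}| \leq q^4$ triangles.

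Order a pair $i \neq j$ so that $A_{ji} = -1$. Then $U_{ij} = \mathcal{N} \rtimes U_i$, where $\mathcal{N}$ is the $\K$-vector space formed by the root subgroups other than $U_i$. By the commutator relations, the conjugate of $U_j$ by $x_i(\mu)$ is a line $\K v(\mu)$, where $v \colon \K \to \mathcal{N}$ is a polynomial map of degree at most $2$ whose values span $\mathcal{N}$. So a non-trivial character of $\mathcal{N}$ is trivial on $\K v(\mu)$ for at most two values of $\mu$.

In any unitary representation of $U_{ij}$, let $f$ be a $U_i$-fixed vector orthogonal to the $U_{ij}$-fixed vectors. Its $\mathcal{N}$-fixed component is fixed by $U_{ij}$, and is therefore zero. Let $\mathsf{p}_\mu$ be the orthogonal projection onto the vectors fixed by $\K v(\mu)$. Since $f$ is $U_i$-fixed, $\|\mathsf{p}_\mu f\|$ does not depend on $\mu$. Decomposing $f$ under $\mathcal{N}$, we get
\[
\|\mathsf{p}_0 f\|^2 = \frac1q \sum_{\mu \in \K} \|\mathsf{p}_\mu f\|^2 \leq \frac2q \|f\|^2.
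\]

A vertex link is the coset graph of $H = \Phi(U_{ij})$ with respect to two subgroups containing $\Phi(U_i)$ and $\Phi(U_j)$. Its second eigenvalue is bounded by the largest inner product of two unit vectors of mean zero in $\ell^2(H)$, fixed by these two subgroups respectively (see \cite[\S 2.3]{CCKW}). By the estimate above, it is at most $\delta := \sqrt{2/q}$, and $\delta < \frac12$ since $q \geq 9$. Oppenheim's trickling down theorem \cite{Opp} states that a connected $2$-dimensional complex whose vertex links have second eigenvalue at most $\delta \leq \frac12$ is a $\frac{\delta}{1-\delta}$-spectral expander. Here $\frac{\delta}{1-\delta} = \frac{\sqrt{2q}+2}{q-2}$.
\end{proof}

\end{document}
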